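# The exact range of the Bayart–Ruzsa theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charpentier, Grosse-Erdmann and Menet proved that every frequently hypercyclic weighted shift is chaotic on a Banach sequence space whose unit vectors form a boundedly complete unconditional basis. We replace bounded completeness by a strictly weaker condition that is both necessary and sufficient. For shift-invariant Banach spaces, the condition says that the space contains no copy of $c_0$. We also answer the questions of these authors on the order of a Köthe space and on power series spaces of infinite type.

## 1. Introduction

A *sequence space* is here a real or complex Fréchet space $X$ of sequences $(x_n)_{n\ge0}$, with continuous coordinates, in which the unit vectors $(e_n)$ form an unconditional basis. A *weighted shift* on $X$ is an operator $B_wx=(w_{n+1}x_{n+1})_{n\geq0}$ with all $w_n\ne0$.

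An operator is *chaotic* if it has a dense orbit and a dense set of periodic points. It is *frequently hypercyclic* (FHC) if some orbit visits each non-empty open set along a set of times of positive lower density. Using upper density or upper Banach density instead gives the successively weaker notions of *$\mathcal U$-frequent* and *reiterative* hypercyclicity.

By [G], a weighted shift is chaotic if and only if the series
$$\sum_{n\ge0}\frac{e_n}{w_1\cdots w_n}\tag{1}$$
converges in $X$. In that case it is FHC [GP, Corollary 9.14]. We say that $X$ has **property (BR)** if, conversely, every FHC weighted shift on $X$ is chaotic.

### Previous results

Bayart and Grivaux [BGr] showed that $c_0$ fails (BR). Bayart and Ruzsa [BR] proved that $\ell^p$, $1\le p<\infty$, has (BR). Bès, Menet, Peris and Puig [BMPP] extended the latter result to reiterative hypercyclicity.

The most general theorem I know is due to Charpentier, Grosse-Erdmann and Menet [CGM, Theorems 2.1 and 2.9]. It gives (BR), even for $\mathcal U$-frequently hypercyclic shifts, when $(e_n)$ is boundedly complete and $X$ satisfies the following condition, which is automatic in Banach spaces.

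**(T)** For every weighted shift $T$ on $X$ and every $m$, there are $r$ and constants $C_k$ such that $\|T^kx\|_m\le C_k\|x\|_r$ for all $x\in X$ and $k\ge0$.

Here $(\|\cdot\|_m)_{m\geq1}$ is an increasing sequence of seminorms defining the topology.

Four questions are posed in [CGM]. Bayart [Ba] answered Question 3.17 by constructing a Köthe space with FHC weighted shifts but no chaotic ones. To my knowledge, Questions 2.8, 3.16 and 4.5 have remained open. We answer all three.

### New results

Call $X$ **shift-complete** if, for every weighted shift on $X$, the series (1) converges whenever its partial sums are bounded.

**Theorem A.** *Every sequence space with (BR) is shift-complete. If $X$ is a Banach sequence space, or more generally satisfies (T), the following are equivalent:*

1. *$X$ has (BR);*
2. *every $\mathcal U$-frequently hypercyclic weighted shift on $X$ is chaotic;*
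3. *every reiteratively hypercyclic weighted shift on $X$ is chaotic;*
4. *$X$ is shift-complete.*

The new part is the necessity of shift-completeness. Sufficiency follows by the method of [BR] and [CGM, Remarks 2.7 and 2.10(b)].

For the usual Banach spaces the condition can be stated without weights. Let $B$ and $F$ be the unweighted backward and forward shifts. The norm of an arbitrary sequence means the supremum of the norms of its initial truncations.

**Corollary B.** *Let $X$ be a Banach sequence space.*

*(a) Suppose that some weighted shift on $X$ is surjective, as happens when $X$ is invariant under $B$ and $F$. Then $X$ has (BR) if and only if $(e_n)$ is boundedly complete, that is, if and only if $X$ contains no isomorphic copy of $c_0$.*

*(b) Suppose that $\|e_n\|=1$ for all $n$ and $BX\subset X$. Then $X$ has (BR) if and only if it contains every sequence $x$ for which there is $C$ with $\|F^jx\|\le C^{j+1}$ for all $j\ge0$.*

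Part (a) covers every space in which $(e_n)$ is a symmetric basis. In general, however, bounded completeness is not necessary. The next theorem answers [CGM, Question 2.8] positively.

**Theorem C.** *Let $1\le p<\infty$. The canonical basis of $\ell^p(c_0)$, which is not boundedly complete, can be enumerated so that every bounded weight defines a weighted shift, $2B$ is chaotic, and (BR) holds. For another enumeration, (BR) fails.*

Thus any characterization of (BR) must depend on the order of the basis.

Let $A=(a_{m,n})_{m\ge1,n\ge0}$ be a Köthe matrix, that is, $0<a_{m,n}\le a_{m+1,n}$. The spaces $\lambda^p(A)$, $c_0(A)$ and $\lambda^\infty(A)$ are defined by requiring, for every $m$, respectively,
$$\sum_n|x_n|^pa_{m,n}<\infty,\qquad |x_n|a_{m,n}\to0,\qquad \sup_n|x_n|a_{m,n}<\infty .$$
They carry the corresponding natural norms. The remaining results do not assume (T).

**Theorem D.** *Let $1\le p<\infty$. Then $\lambda^p(A)$ has (BR) if and only if (1) has bounded partial sums in $c_0(A)$ for every FHC weighted shift on $c_0(A)$. In particular, the property does not depend on $p$, and*
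$$c_0(A)\text{ has (BR)}\iff \lambda^p(A)\text{ has (BR) and }c_0(A)\text{ is shift-complete}.$$

This answers both parts of [CGM, Question 3.16] negatively.

Finally, let $0<\alpha_0\le\alpha_1\le\cdots\to\infty$. The *power series spaces* are the spaces $c_0(A)$ and $\lambda^p(A)$, $1\leq p<\infty$, with $a_{m,n}=e^{m\alpha_n}$ (infinite type) or, up to a diagonal transform, $a_{m,n}=e^{-\alpha_n/m}$ (finite type).

**Theorem E.** *(a) If a power series space of infinite type supports an FHC weighted shift, then it supports a non-chaotic one.*

*(b) A power series space of finite type with $\sup_n\alpha_{n+1}/\alpha_n<\infty$ fails (BR) if and only if there is an infinite set $P\subset\mathbb N_0$ such that*
$$\lim_{j\to\infty}\ \inf_{N\in P}\frac{\alpha_{N+j}}{\alpha_N}=\infty.\tag{2}$$

Part (a) answers [CGM, Question 4.5] negatively. Part (b) closes the gap between [CGM, Theorems 4.12 and 4.13], whose hypotheses both imply that $\alpha_{n+1}/\alpha_n$ is bounded. We do not characterize (BR) for arbitrary Fréchet sequence spaces without (T).

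## 2. Preliminaries

Products and inequalities of sequences are coordinatewise. Intervals of indices are intervals of integers.

Replacing $\|x\|_m$ by $\sup_{\|b\|_\infty\le1}\|bx\|_m$, we assume that $|x|\le|y|$ and $y\in X$ imply $x\in X$ and $\|x\|_m\le\|y\|_m$. For an arbitrary sequence put $\|x\|_m=\sup_N\|x1_{[0,N]}\|_m$, and let
$$X^b=\{x:\|x\|_m<\infty\text{ for all }m\}.$$
A sequence $x$ lies in $X$ exactly when $\|x1_{[N,\infty)}\|_m\to0$ for every $m$.

For a strictly positive sequence $v$, let $T_v=B_w$ with $w_n=v_{n-1}/v_n$. Thus
$$T_v^n(vz)=v\,B^nz .$$
Call $v$ *admissible* for $X$ if $T_vX\subset X$. Then $T_v$ is continuous by the closed graph theorem.

Every weighted shift is conjugate to some $T_v$ by a unimodular diagonal operator, so we consider only these shifts. The shift $T_v$ is chaotic exactly when $v\in X$. Shift-completeness says that every admissible $v\in X^b$ belongs to $X$.

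For both $c_0(A)$ and $\lambda^1(A)$, admissibility means
$$\forall m\ \exists m',C\ \forall n\ge1:\qquad v_{n-1}a_{m,n-1}\le Cv_na_{m',n}.\tag{3}$$

**Lemma 1.** *Let $X,Y$ be sequence spaces and $g,h,v$ strictly positive sequences.*

*(a) If $v$ is admissible for $X$ and $\sup_n g_{n-1}/g_n<\infty$, then $gv$ is admissible for $X$.*

*(b) If $hY\subset X$, $T_v$ is FHC on $Y$, and $hv$ is admissible for $X$, then $T_{hv}$ is FHC on $X$.*

*Proof.* For (a), note that $(T_{gv}x)_n=(g_n/g_{n+1})(T_vx)_n$. For (b), multiplication by $h$ is continuous by the closed graph theorem, has dense range, and intertwines $T_v$ with $T_{hv}$. It therefore maps FHC vectors to FHC vectors. ∎

## 3. A random construction

Call an increasing sequence $(D_r)_{r\ge1}$ of subsets of $\mathbb N=\{1,2,\dots\}$ **avoidable** if there are pairwise disjoint sets $E_r\subset\mathbb N$ of positive lower density such that, for all $r,s$:

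* **(A1)** $E_r\cap D_s$ is finite;
* **(A2)** $|n-n'|\notin D_{\max(r,s)}$ whenever $n\in E_r$, $n'\in E_s$ and $n\ne n'$.

The following is a form of the criteria in [BR, Theorem 13] and [BG, Theorem 6.2].

**Lemma 2.** *Let $v$ be admissible for $c_0(A)$, and put*
$$D_r(v)=[1,r]\cup\Big\{d\ge1:\max_{0\le j\le r}v_{d+j}a_{r,d+j}>r^{-2}\Big\}.$$
*If $(D_r(v))_r$ is avoidable, then $T_v$ is FHC on $c_0(A)$.*

*Proof.* By (A1), we may assume $E_r\cap D_r(v)=\emptyset$. Choose sequences $y^r$, supported in $[0,r]$ and bounded by $r$, such that every tail of $(vy^r)_r$ is dense in $c_0(A)$.

By (A2), the intervals $[n,n+r]$, for $r\ge1$ and $n\in E_r$, are pairwise disjoint. Put $z_{n+j}=y^r_j$ on these intervals and $z=0$ elsewhere. Let $x=vz$.

Fix $m$ and $\varepsilon>0$. If $r\ge\max(m,1/\varepsilon)$, then
$$|x_{n+j}|a_{m,n+j}\le r\cdot r^{-2}\le\varepsilon\qquad(n\in E_r,\ 0\le j\le r).$$
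For each of the finitely many other $r$, take $s\ge\max(r,m)$ with $r/s^2\le\varepsilon$. The bound $\varepsilon$ then holds for all $n\in E_r$ outside the finite set $E_r\cap D_s(v)$. Hence $x\in c_0(A)$.

Let $n'\in E_s$. Each non-zero coordinate of $T_v^{n'}x-vy^s$ has index $d+j$ and value $y^r_jv_{d+j}$, where $d=n-n'>0$, $n\in E_r$ and $0\le j\le r$. By (A2),
$$|y_j^r|v_{d+j}a_{s,d+j}\le \frac r{\max(r,s)^2}\le\frac1s .$$
So $\|T_v^{n'}x-vy^s\|_s\le1/s$ for all $n'\in E_s$. Therefore $x$ is an FHC vector. ∎

For $S\subset\mathbb N_0$, put $\rho_S(n)=\operatorname{dist}(n,S\cup\{0\})$. Call $S$ **good** if the sets $\{d\ge1:\rho_S(d)\le r\}$, $r\geq1$, form an avoidable sequence. Goodness is preserved by passing to subsets and by adding $0$.

**Lemma 3.** *Let $S$ be good and $v$ admissible for $c_0(A)$. Suppose that for every $m$ and $\varepsilon>0$ there is $R$ such that $v_na_{m,n}\le\varepsilon$ whenever $\rho_S(n)>R$. Then $T_v$ is FHC on $c_0(A)$.*

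*Proof.* The function $\rho_S$ is $1$-Lipschitz and vanishes at $0$. Hence there are integers $1\leq R_1<R_2<\cdots$ with $D_r(v)\subset\{d\ge1:\rho_S(d)\le R_r\}$. If $(E_r)$ witnesses that $S$ is good, then $(E_{R_r})$ witnesses that $(D_r(v))$ is avoidable. Apply Lemma 2. ∎

The key step is that good sets cover $\mathbb N$ on average. The device of placing different sets $E_r$ at different geometric scales comes from the counterexamples in [BR].

**Proposition 4.** *There is a random set $S\subset\mathbb N$ that is always good and satisfies $\mathbb P(n\in S)\ge1/8$ for every $n\ge1$. Consequently, every infinite subset of $\mathbb N_0$ has an infinite good subset.*

*Proof.* Let $\tau$ be uniform on $\{0,1,2,3\}$. Independently, let $\theta$ be uniform on the irrational numbers between $0$ and $1$. Write $\langle t\rangle=\operatorname{dist}(t,\mathbb Z)$, and fix $\varepsilon_r>0$ with $\sum_{r\geq1}(2r+1)\varepsilon_r\le1/4$. Put
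$$J_i=[2^i,2^{i+1}),\qquad H_r=\{d\ge1:\langle d\theta\rangle\le\varepsilon_r\},$$
$$S=\Big(\bigcup_{\substack{i\geq0\\ i\equiv\tau+2\ (\mathrm{mod}\ 4)}}J_i\Big)\setminus\bigcup_{r\ge1}\big(H_r+[-r,r]\big).$$

A given $n\ge1$ belongs to the first union with probability $1/4$. Since $\mathbb P(d\in H_r)=2\varepsilon_r$ for every $d\ge1$, it belongs to the second union with probability at most $1/2$. By independence, $\mathbb P(n\in S)\ge1/8$.

Now fix $\tau$ and $\theta$. Choose $0<\eta_r\le\varepsilon_r$ such that $\langle d\theta\rangle>\eta_r$ for $1\le d\le r$. Define
$$I_r=\{\tau+2^{r+2}(2l+1):l\ge0\},\qquad E_r=\Big\{n\in\bigcup_{i\in I_r}J_i:\langle n\theta\rangle\le\eta_r/2\Big\}.$$
The progressions $I_r$ are disjoint, so the sets $E_r$ are disjoint. By equidistribution, $|E_r\cap J_i|/2^i\to\eta_r$ as $i\to\infty$ in $I_r$. Since $I_r$ has bounded gaps, $E_r$ has positive lower density.

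If $i\in I_r$, then $S\cup\{0\}$ misses $J_{i-1}\cup J_i\cup J_{i+1}$. Therefore
$$\rho_S(d)\ge2^{i-2}>r\qquad\text{for }\tfrac34\,2^i\le d<2^{i+1}.\tag{4}$$
In particular $\rho_S\to\infty$ along $E_r$, which gives (A1).

For (A2), let $n\in E_r\cap J_i$ and $n'\in E_s\cap J_{i'}$, with $d=n-n'>0$.

* If $i=i'$, then $r=s$ and $\langle d\theta\rangle\le\eta_r$. Thus $d>r$ and $d\in H_r$, so $\rho_S(d)>r$.
* If $i>i'$, then $i'\le i-4$, so (4) applies to $d$. As $2^{i-2}>2^{i'-2}>s$, we get $\rho_S(d)>\max(r,s)$.

Hence $S$ is good. Finally, if $P$ is infinite, the reverse Fatou lemma shows that $S\cap P$ is infinite with probability at least $1/8$. ∎

## 4. Proof of Theorem A

### Necessity of shift-completeness

Let $v\in X^b\setminus X$ be admissible. We claim that $v1_S\notin X$ for some good set $S$.

Suppose not, and let $S$ be the random set of Proposition 4. Fix $m$. The random variables $Z_N=\|v1_{S\cap[N,\infty)}\|_m$ are measurable, being countable suprema of simple functions. They tend to $0$ pointwise and are bounded by $\|v\|_m<\infty$. Hence $\mathbb EZ_N\to0$.

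For $M\ge N\ge1$, monotonicity and convexity of the seminorm give
$$\tfrac18\|v1_{[N,M]}\|_m\le\big\|\mathbb E\big(v1_{S\cap[N,M]}\big)\big\|_m\le\mathbb EZ_N .$$
Since $m$ is arbitrary, $v\in X$. This contradiction proves the claim.

Fix a good set $S$ with $v1_S\notin X$, and let $g_n=2^{-\rho_S(n)}$. Since $g_{n-1}\le2g_n$, the sequence $g$ is admissible for $c_0$, and $gv$ is admissible for $X$. By Lemma 3 with $a_{m,n}=1$, the shift $T_g$ is FHC on $c_0$.

Moreover $v\,c_0\subset X$, because
$$\|vy1_{[N,\infty)}\|_m\le\|v\|_m\sup_{n\ge N}|y_n|.$$
By Lemma 1(b), $T_{gv}$ is FHC on $X$. It is not chaotic, since $gv\ge v1_S\notin X$. Thus $X$ fails (BR).

### Sufficiency

Write $E-d=\{n\ge0:n+d\in E\}$. A *mean* is a finitely additive probability $\mu$ on all subsets of $\mathbb N_0$ such that $\mu(E-d)=\mu(E)$ for all $E$ and $d\ge0$. Every set of positive upper Banach density has positive measure for some mean: take an ultralimit of normalized counting measures on suitable intervals.

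The next lemma is the averaging argument of [BR] and [CGM], in the form needed here.

**Lemma 5.** *Let $T_v$ be reiteratively hypercyclic on $X$, and let $r\ge1$. There are a set $E$ and a mean $\mu$ with $\mu(E)>0$ such that the numbers $c_d=\mu(E\cap(E-d))$ satisfy*
$$\sup_M\Big\|\sum_{d=0}^Mc_dv_{d+j}e_{d+j}\Big\|_r<\infty\qquad(0\le j\le r).\tag{5}$$
*Moreover, there are a set $Q$ and an integer $L$ such that $Q$ meets every interval $[n,n+L]$, $n\geq0$, and $\|v1_Q\|_r<\infty$.*

*Proof.* Let $x=vz$ be a reiteratively hypercyclic vector. For large $C$, the open set
$$U=\{y\in X:\|y\|_r<C,\ |y_j|>v_j\text{ for }0\le j\le r\}$$
is non-empty. Put $E=\{n:T_v^nx\in U\}$, and choose a mean with $\delta=\mu(E)>0$.

We have $|z_{n+j}|>1$ for $n\in E$ and $0\le j\le r$. Comparison with $T_v^nx=vB^nz$ therefore gives, for all $n$ and $M$,
$$\Big\|\sum_{d=0}^M1_E(n)1_E(n+d)v_{d+j}e_{d+j}\Big\|_r\le C .$$
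For fixed $M$, this vector takes only finitely many values as $n$ varies. Averaging it with respect to $\mu$ gives (5).

Let $Q=\{d:c_d\ge\delta^2/2\}$. By (5), $\|v1_Q\|_r<\infty$. Suppose that the complement of $Q$ contains arbitrarily long intervals. Then we can choose $d_1<d_2<\cdots$ inductively with all positive differences outside $Q$. As in Khintchine's recurrence theorem, Cauchy–Schwarz gives
$$k^2\delta^2\le\int\Big(\sum_{i=1}^k1_{E-d_i}\Big)^2d\mu\le k\delta+\tfrac12k^2\delta^2 .$$
This is false for large $k$. ∎

Now suppose that $X$ is shift-complete and satisfies (T), and let $T_v$ be reiteratively hypercyclic. Given $m$, take $r$ from (T) and then $Q,L$ from Lemma 5. For every $N$,
$$v1_{[0,N]}\le\sum_{k=0}^LT_v^k\big(v1_{Q\cap[0,N+L]}\big).$$
Hence $\|v\|_m\le\sum_{k\le L}C_k\|v1_Q\|_r<\infty$. So $v\in X^b$, and shift-completeness gives $v\in X$.

Thus assertion 4 of Theorem A implies assertion 3. The implications $3\Rightarrow2\Rightarrow1$ are trivial, and $1\Rightarrow4$ was proved above. ∎

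## 5. Banach spaces

### Proof of Corollary B

(a) Let $T_u$ be surjective, and define $Rx=u\,F(x/u)$. If $T_uy=x$, then $Rx=y-y_0e_0$. So $R$ maps $X$ into $X$, and it is bounded by the closed graph theorem. By truncation, $\|Rx\|\le\|R\|\|x\|$ also holds on $X^b$.

Let $x\in X^b$ and $\lambda>\|R\|$, and define coordinatewise
$$v=\sum_{j\ge0}\lambda^{-j}R^j(|x|+e_0).$$
Then $v\in X^b$ and $v\ge|x|$. The sequence $g=v/u$ satisfies $g_0>0$ and $g_n\ge g_{n-1}/\lambda$. So $v$ is admissible by Lemma 1(a).

If $X$ is shift-complete, it follows that $v\in X$ and hence $x\in X$. Thus shift-completeness is equivalent to $X^b=X$, which is bounded completeness. By James's theorem [AK, Theorem 3.3.2], an unconditional basis is boundedly complete if and only if the space contains no copy of $c_0$. Apply Theorem A.

(b) Here $v$ is admissible exactly when $v_{n-1}\le Cv_n$ for some $C$ and all $n\geq1$. In that case $F^jv\le C^jv$. So the stated condition implies shift-completeness.

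Conversely, suppose $\|F^jx\|\le C^{j+1}$ for all $j$. For $\lambda>\max(C,1)$, the sequence $\sum_j\lambda^{-j}F^j(|x|+e_0)$ is admissible, belongs to $X^b$, and dominates $|x|$. Shift-completeness therefore gives $x\in X$. Apply Theorem A. ∎

### Proof of Theorem C

Let $t_k=k(k+3)/2$ for $k\ge0$. Every $n\ge0$ is uniquely of the form $t_k-j$ with $0\le j\le k$. Put
$$s_j(x)=\sup_{k\ge j}|x_{t_k-j}|,\qquad\|x\|=\Big(\sum_{j\ge0}s_j(x)^p\Big)^{1/p},$$
$$X=\{x:\|x\|<\infty,\ \lim_kx_{t_k-j}=0\text{ for every }j\}.$$
This is $\ell^p(c_0)$ with an enumeration of its canonical basis, and $X^b=\{x:\|x\|<\infty\}$. The indicator of $\{t_k:k\geq0\}$ belongs to $X^b\setminus X$.

Since $t_k+1=t_{k+1}-(k+1)$, every $x\in X^b$ satisfies
$$|x_{t_k+1}|\le s_{k+1}(x)\longrightarrow0.\tag{6}$$
We have $(Bx)_{t_k}=x_{t_k+1}$, and $(Bx)_{t_k-j}=x_{t_k-(j-1)}$ for $j\ge1$. Together with (6), this shows that $BX\subset X$ and $\|Bx\|^p\le2\|x\|^p$. As $\|e_n\|=1$, the weights defining weighted shifts are exactly the bounded ones. The shift $2B$ is chaotic because $(2^{-n})\in\ell^1\subset X$.

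Let $v\in X^b$ be admissible, say $v_{n-1}\le Cv_n$. For each fixed $j$, (6) gives
$$v_{t_k-j}\le C^{j+1}v_{t_k+1}\longrightarrow0 .$$
Hence $v\in X$. So $X$ is shift-complete, and it has (BR) by Theorem A.

For the second enumeration, let the $j$-th copy of $c_0$ occupy the infinite set of indices at distance exactly $j$ from $\{t_k:k\geq0\}$. Consecutive indices then belong to the same copy or to adjacent copies. Hence both $B$ and $F$ preserve the space, and (BR) fails by Corollary B(a). ∎

## 6. Köthe spaces

The next lemma shows that sets concentrated on widely separated scales are avoidable as soon as each of them can be nearly avoided on its own.

**Lemma 6.** *Let $1\le N_1<N_2<\cdots$ be integers with $N_{k+1}/N_k\to\infty$, and put $W=\bigcup_k[N_k/2,2N_k]$. Let $(D_r)$ be an increasing sequence of subsets of $\mathbb N$. Suppose that, for each $r$:*

*(i) $D_r\setminus W$ is finite;*

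*(ii) there are a set $E$ and a mean $\mu$, both depending on $r$, such that $\mu(E)>0$ and $\sum_{d\in D_r}\mu(E\cap(E-d))<\infty$.*

*Then $(D_r)$ is avoidable.*

*Proof.* **Step 1.** We show that there is $\delta_r>0$ such that every interval of $L$ integers contains a set of at least $\delta_rL$ points with no difference in $D_r$.

Choose $d_0\geq1$ such that the sum in (ii) over $d\ge d_0$ is less than $\mu(E)/2$. Given $L$, the set
$$E\setminus\bigcup_{d\in D_r,\ d_0\le d<L}(E-d)$$
has measure at least $\mu(E)/2$. Its intersection $E'$ with some residue class modulo $d_0$ has measure at least $\delta_r:=\mu(E)/(2d_0)$. The set $E'$ has no difference in $D_r\cap[1,L)$. Since
$$\int|E'\cap[n,n+L)|\,d\mu(n)=L\mu(E')\ge\delta_rL,$$
some interval of $L$ integers contains at least $\delta_rL$ points of $E'$. Translate these points to the required interval.

**Step 2.** Consider the pairwise disjoint blocks
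$$K_{k,l}=[3lN_k,(3l+1)N_k),\qquad k,l\ge1,\quad(3l+1)N_k\le N_{k+1}/2 .$$
If $n\in K_{k,l}$, and $n'$ is $0$ or lies in an earlier block, then
$$2N_k<n-n'<N_{k+1}/2,\qquad\text{so }n-n'\notin W.\tag{7}$$

Put $q_r=3\cdot2^r$. Choose $k_r$ such that $D_r\setminus W\subset[1,N_{k_r}]$ and $N_{k+1}\ge2q_rN_k$ for all $k\ge k_r$. Give $K_{k,l}$ the colour $r$ if $k\ge k_r$ and $l\equiv2^{r-1}\pmod{2^r}$. Each block has at most one colour. In every block of colour $r$, choose a set as in Step 1, and let $E_r$ be the union of these sets.

By (7), $E_r\cap W=\emptyset$, which gives (A1). For two points in the same block, (A2) holds by Step 1. Otherwise, let $n\in E_r\cap K_{k,l}$ and let $n'\in E_s$ lie in an earlier block. Then $k\ge\max(k_r,k_s)$. By (7), $n-n'$ is outside $W$ and exceeds $N_k$, so it is outside $D_r\cup D_s$. This proves (A2).

It remains to check density. Let $k\ge k_r$. If $q_rN_k\le x\le N_{k+1}/2$, then $[0,x]$ contains at least
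$$\lfloor x/(q_rN_k)\rfloor\ge x/(2q_rN_k)$$
blocks $K_{k,l}$ of colour $r$. Hence $|E_r\cap[0,x]|\ge\delta_rx/(2q_r)$. If $N_{k+1}/2\le x\le q_rN_{k+1}$, this estimate at $N_{k+1}/2$ gives $|E_r\cap[0,x]|\ge\delta_rx/(4q_r^2)$. So $E_r$ has positive lower density. ∎

### Proof of Theorem D

Since $c_0(A)^b=\lambda^\infty(A)$, the condition in the theorem is:

**(U)** If $T_v$ is FHC on $c_0(A)$, then $v\in\lambda^\infty(A)$.

The Mazur map $x\mapsto x|x|^{p-1}$ is a homeomorphism from $\lambda^p(A)$ onto $\lambda^1(A)$, and it conjugates $T_v$ to $T_{v^p}$. We may therefore assume $p=1$. By (3), $\lambda^1(A)$ and $c_0(A)$ have the same admissible sequences.

**If (U) fails, then $\lambda^1(A)$ fails (BR).** Let $T_v$ be FHC on $c_0(A)$, with $v\notin\lambda^\infty(A)$. Choose $m$ and $0=N_0<N_1<\cdots$ such that $v_{N_k}a_{m,N_k}\ge2^k$ for $k\ge1$. Put
$$g_n=2^{-k-(n-N_k)}\qquad(N_k\le n<N_{k+1}).$$
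Then $g_{n-1}\le2g_n$ and $g\in\ell^1$, so $g\,c_0(A)\subset\lambda^1(A)$. By Lemma 1, $T_{gv}$ is FHC on $\lambda^1(A)$. It is not chaotic, because $g_{N_k}v_{N_k}a_{m,N_k}\ge1$ for all $k\ge1$.

**If $\lambda^1(A)$ fails (BR), then (U) fails.** Let $T_v$ be FHC on $\lambda^1(A)$, with $v\notin\lambda^1(A)$. By Lemma 1(b), it is also FHC on $c_0(A)$. If $v\notin\lambda^\infty(A)$, we are done.

So assume that $b_{m,n}=v_na_{m,n}$ is bounded in $n$ for each $m$. Choose $m_0$ such that $\beta_n=b_{m_0,n}$ satisfies $\sum_n\beta_n=\infty$. We will add large peaks to $v$ at places that the return-time correlations of Lemma 5 hardly see.

For each $r$, let $c_d^{(r)}$ be given by Lemma 5, applied in $\lambda^1(A)$. Put
$$h_{r,d}=c^{(r)}_d\max_{0\le j\le r}b_{r,d+j},\qquad\gamma_r(N)=\sum_{d\ge0}2^{-|d-N|}h_{r,d}.$$
By (5), $\sum_dh_{r,d}<\infty$, and hence $\sum_N\gamma_r(N)<\infty$.

The series $\sum_N\beta_N$ still diverges when restricted to those $N\geq1$ with $\beta_N\ge N^{-2}$. Thus, for each $k$, infinitely many such $N$ satisfy $\sum_{r\le k}\gamma_r(N)\le2^{-k}\beta_N$. Choose $1\le N_1<N_2<\cdots$ with
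$$\frac{N_{k+1}}{N_k}\to\infty,\qquad\beta_{N_k}\ge N_k^{-2},\qquad\sum_{r\le k}\gamma_r(N_k)\le2^{-k}\beta_{N_k}.\tag{8}$$
Define
$$g_n=2^{-n}+\sum_{k:\,N_k\le n}\frac{k}{\beta_{N_k}}2^{-(n-N_k)},\qquad u=gv .$$
Since $g_{n-1}\le2g_n$, the sequence $u$ is admissible. Since $u_{N_k}a_{m_0,N_k}\ge k$, it is not in $\lambda^\infty(A)$. By Lemma 2, it remains to check that the sets $D_r(u)$ satisfy the hypotheses of Lemma 6.

For (i), let $n\notin\bigcup_k[N_k,2N_k]$. Each $k$ occurring in the sum defining $g_n$ satisfies $k\le N_k<n/2$. By (8),
$$g_n\le2^{-n}+n^42^{-n/2}.$$
As $(b_{r,n})_n$ is bounded, $u_na_{r,n}\to0$ along these $n$. Hence all but finitely many points of $D_r(u)$ lie in $\bigcup_k[N_k-r,2N_k]$. So $D_r(u)\setminus W$ is finite.

For (ii), note that for $0\le j\le r$,
$$g_{d+j}\le1+2^r\sum_k\frac{k}{\beta_{N_k}}2^{-|d-N_k|}.$$
By (8), it follows that
$$\sum_dc_d^{(r)}\max_{0\le j\le r}u_{d+j}a_{r,d+j}\le\sum_dh_{r,d}+2^r\sum_k\frac{k\,\gamma_r(N_k)}{\beta_{N_k}}<\infty .$$
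The maximum on the left exceeds $r^{-2}$ for $d\in D_r(u)\setminus[1,r]$. Therefore $\sum_{d\in D_r(u)}c_d^{(r)}<\infty$.

Thus $T_u$ is FHC on $c_0(A)$, and (U) fails.

Finally, (U) and shift-completeness of $c_0(A)$ together imply (BR) for $c_0(A)$. Conversely, (BR) for $c_0(A)$ implies (U) trivially, and implies shift-completeness by Theorem A. ∎

## 7. Proof of Theorem E

For both types, $a_{m,n}/a_{m+1,n}\to0$ as $n\to\infty$. Hence $c_0(A)=\lambda^\infty(A)$, so $c_0(A)$ is shift-complete. By Theorem D, (BR) holds for $\lambda^p(A)$ exactly when it holds for $c_0(A)$.

We use weights that restart along a sparse set, as in [CGM, Theorems 4.6 and 4.13]. The new point is to adapt that set to $\alpha$. For a set $S$ containing $0$, write $n^*=\max(S\cap[0,n])$. Then
$$n\ge n-n^*\ge\rho_S(n).$$

**(a)** Suppose that the space supports an FHC weighted shift and has (BR). Then it supports a chaotic weighted shift. Using the Mazur map and $\lambda^1(A)\subset c_0(A)$ if necessary, we obtain an admissible $v\in c_0(A)$. We reach a contradiction by showing that $c_0(A)$ fails (BR).

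Put $\sigma_n=\alpha_0+\cdots+\alpha_n$ and $\varepsilon_n=\alpha_n/\sigma_n$. By (3), there is $K>0$ with $v_{n-1}\le e^{K\alpha_n}v_n$ for all $n\geq1$. Hence $v_n\ge v_0e^{-K\sigma_n}$. Since $v_ne^{m\alpha_n}\to0$ for every $m$, we get $\varepsilon_n\to0$, as in [CGM, Proposition 4.2]. Therefore
$$P=\{N:\varepsilon_n\le\varepsilon_N\text{ for all }n\ge N\}$$
is infinite. It contains $0$, since $\varepsilon_0=1$.

For $N\in P$ and $n>N$, we have $\varepsilon_n\sigma_N\le\alpha_N\le(\sigma_n-\sigma_N)/(n-N)$. Consequently
$$\alpha_n=\varepsilon_n\sigma_N+\varepsilon_n(\sigma_n-\sigma_N)\le\Big(\frac1{n-N}+\varepsilon_n\Big)(\sigma_n-\sigma_N).\tag{9}$$

By Proposition 4, choose an infinite good set $S\subset P$ containing $0$. Put
$$u_n=e^{-(\sigma_n-\sigma_{n^*})}.$$
Since $u_{n-1}\le e^{\alpha_n}u_n$, condition (3) holds with $m'=m+1$. Since $u=1$ on $S$, we have $u\notin c_0(A)$.

Fix $m$. If $\rho_S(n)$ is large enough, (9) gives $m\alpha_n\le(\sigma_n-\sigma_{n^*})/2$. Then
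$$u_na_{m,n}\le e^{-(\sigma_n-\sigma_{n^*})/2}\le e^{-\alpha_0\rho_S(n)/2}.$$
By Lemma 3, $T_u$ is FHC on $c_0(A)$. It is not chaotic, which is the desired contradiction.

**(b)** Suppose that (2) holds. Since $\alpha_j\to\infty$, we may add $0$ to $P$. Choose an infinite good set $S\subset P$ containing $0$, and put $u_n=e^{\alpha_{n^*}}$.

The constant sequence $1$ satisfies (3), because $\alpha_{n+1}/\alpha_n$ is bounded. As $u$ is non-decreasing, it is admissible by Lemma 1(a). For $n\in S$ we have $u_na_{1,n}=1$, so $u\notin c_0(A)$.

Fix $m$. By (2), $\alpha_{n^*}\le\alpha_n/(2m)$ whenever $\rho_S(n)$ is large enough. Then $u_na_{m,n}\le e^{-\alpha_n/(2m)}$. Since $n\ge\rho_S(n)$, Lemma 3 applies, and (BR) fails.

Conversely, let $T_v$ be FHC on $c_0(A)$, with $v\notin c_0(A)$. Then there are $t>0$ and an infinite set $P$ such that $\log v_N\ge t\alpha_N$ for $N\in P$. By (3), for every $m$ there is $C_m$ with
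$$\log v_n\ge\log v_{n-1}-\alpha_{n-1}/m-C_m\qquad(n\geq1).$$
As $m$ is arbitrary and $\alpha_{n+1}/\alpha_n$ is bounded, it follows that, for each fixed $L$,
$$\min_{0\le j\le L}\log v_{N+j}\ge(t-o(1))\alpha_N\qquad(N\to\infty,\ N\in P).\tag{10}$$

Fix $r$. By Lemma 5, there are $L$ and $C$ such that every interval $[N,N+L]$ contains some $n$ with $\log v_n\le C+\alpha_n/r$. Together with (10), this gives
$$\liminf_{N\to\infty,\ N\in P}\frac{\alpha_{N+L}}{\alpha_N}\ge tr .$$
Thus, outside a finite subset of $P$, we have $\alpha_{N+j}/\alpha_N\ge tr/2$ for all $j\ge L$. For the finitely many exceptional $N$, the same inequality holds once $j$ is large enough. Since $r$ is arbitrary, (2) follows. ∎

## References

[AK] F. Albiac and N. J. Kalton, *Topics in Banach Space Theory*, Springer, 2006.

[Ba] F. Bayart, *Two problems on weighted shifts in linear dynamics*, arXiv:2101.02989.

[BGr] F. Bayart and S. Grivaux, *Invariant Gaussian measures for operators on Banach spaces and linear dynamics*, Proc. London Math. Soc. (3) 94 (2007).

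[BR] F. Bayart and I. Z. Ruzsa, *Difference sets and frequently hypercyclic weighted shifts*, Ergodic Theory Dynam. Systems 35 (2015), 691–709.

[BMPP] J. Bès, Q. Menet, A. Peris and Y. Puig, *Recurrence properties of hypercyclic operators*, Math. Ann. 366 (2016).

[BG] A. Bonilla and K.-G. Grosse-Erdmann, *Upper frequent hypercyclicity and related notions*, Rev. Mat. Complut. 31 (2018).

[CGM] S. Charpentier, K. Grosse-Erdmann and Q. Menet, *Chaos and frequent hypercyclicity for weighted shifts*, Ergodic Theory Dynam. Systems 41 (2021); arXiv:1911.09186.

[G] K.-G. Grosse-Erdmann, *Hypercyclic and chaotic weighted shifts*, Studia Math. 139 (2000), 47–68.

[GP] K.-G. Grosse-Erdmann and A. Peris Manguillot, *Linear Chaos*, Springer, 2011.
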